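\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title[Excursions of the multi-allele Wright--Fisher diffusion]{Excursion theory for the multi-allele Wright--Fisher diffusion with general drift}
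\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jenkins, Koskela, Rivero, Sant, Span\`o and Valenti\'c described the boundary excursions of the neutral two-allele Wright--Fisher diffusion. We extend their theory to any finite number of alleles and any Lipschitz drift. From each boundary point there is, up to a constant, exactly one excursion measure, and it has an explicit density with respect to a second Wright--Fisher diffusion. For continuously differentiable drift, joining the large excursions of a Poisson process end to end gives paths which converge in law to the diffusion. We also find the Hausdorff dimension of the times spent in each face of the simplex, and the exact Hausdorff measure of the times at which an allele is absent.
\end{abstract}

\maketitle

\section{Introduction}

The Wright--Fisher diffusion models the frequencies of $K$ alleles in a large population. It lives on a simplex, and it lies on the boundary when some allele is absent. If mutation is weak, alleles are repeatedly lost and reintroduced, and the path falls naturally into excursions from the boundary.

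Jenkins et al.\ \cite{JKRSSV} developed this description for two neutral alleles with mutation parameters $\theta_1,\theta_2\in(0,1)$. They computed the Laplace transforms of the two entrance laws \cite[Theorem 4.3]{JKRSSV}, recovered the path from a labelled Poisson process, and showed that the zero set has Hausdorff dimension $1-\theta_1$ \cite[Theorem 4.4]{JKRSSV}. Sant and Valenti\'c \cite{SV} have since treated the Moran model, and have used a Doob transform to relate the killed two-allele diffusion to one with different mutation parameters. Both papers rely on one-dimensional tools. With three or more alleles, excursions start from a continuum of points, and the boundary has corners which the process may visit. If mutation is parent-dependent, the rate $\theta_i(z)$ at which a lost allele reappears depends on the state $z$ of the population. The scaling exponent of the excursions then varies along the boundary, and the process is in general not reversible.

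In this article we treat every $K$ and every Lipschitz drift which preserves the simplex. This includes arbitrary mutation matrices, selection and recombination. The rates $\theta_i(z)$ may vanish, and may cross the critical value $1$. Our main result, Theorem \ref{thm:exit}, says that the excursions from $z$ are governed by the measure
\[
 n_z(F;\,t<\zeta)=\EE_z^*\left[F\,\frac{e^{A_t}}{h(X_t)}\right].
\]
Here $\zeta$ is the lifetime, $F$ is a functional of the path up to time $t$, and $\EE^*_z$ refers to the Wright--Fisher diffusion with rates $1+|1-\theta_i(x)|$. The function $h$ and the additive functional $A$ are explicit, and $h(x)$ is comparable to $\prod_i x_i^{(1-\theta_i(x))^+}$. For parent-independent mutation we deduce series for the entrance law and for the joint law of lifetime and endpoint. Theorem \ref{thm:poisson} rebuilds the diffusion by concatenation when the drift is continuously differentiable or the rates are positive. Theorem \ref{thm:dim} extends the dimension formula to all faces. For the zero set of one allele, Theorem \ref{thm:measure} sharpens it to an exact Hausdorff measure, whose gauge varies along the path.

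Our framework is the theory of exit systems of Maisonneuve \cite{Mai}, which gives the existence of excursion measures without identifying them. In higher dimensions these measures have been studied for Brownian motion \cite{Bur,Hsu}, and used to construct diffusions in smooth domains \cite{TW}. Reflecting the mutation rates about $1$ is the analogue of describing Bessel excursions of dimension $d$ by the Bessel process of dimension $4-d$ \cite{PY}. For constant rates, related transforms appear in \cite{SV} and in Pal's work on negative mutation rates \cite{Pal}. Epstein and Pop \cite{EP} allow smooth variable coefficients, but kill the process only on faces where the rate vanishes identically. The main new point here is to make the transform work with variable exponents, uniformly up to the corners.

Section \ref{sec:elem} introduces the diffusion and identifies boundary points which it cannot reach. Section \ref{sec:killed} studies the killed process, with one calculation postponed to Appendix \ref{app}. Section \ref{sec:exc} contains the excursion theory and the results on Hausdorff dimension and measure.

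\section{Elementary results for multi-allele Wright--Fisher diffusions}\label{sec:elem}

Let $K\geq2$ and $\Delta=\{x\in[0,1]^K:\sum_ix_i=1\}$. For $v\in\RR^K$ and $I\subset\{1,\dots,K\}$, write $|v|=\sum_iv_i$ and $v_I=\sum_{i\in I}v_i$, and let $\|v\|$ be the Euclidean norm. The faces of $\Delta$ are $F_I=\{x\in\Delta:x_I=0\}$, and we put $F_i=F_{\{i\}}$. Throughout,
\begin{equation}\label{eq:ass}
 \theta:\RR^K\to\RR^K\text{ is Lipschitz, and }\theta_i\geq0\text{ on }\Delta\text{ for all }i.
\end{equation}
We consider the generator
\[
 \GG=\frac12\sum_{i,j}\Sigma_{ij}(x)\partial_i\partial_j+\sum_ib_i(x)\partial_i,\qquad
 \Sigma_{ij}(x)=x_i(\delta_{ij}-x_j),\quad b_i(x)=\frac{\theta_i(x)-|\theta(x)|x_i}2 .
\]
Its martingale problem is well posed and defines a Feller diffusion $X=(X^1,\dots,X^K)$ on $\Delta$ \cite[Theorem 8.2.8]{EK}. The law $\PP_x$ of $X$ is weakly continuous in the starting point $x$.

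\begin{remark}
Every Lipschitz drift $b$ with $\sum_ib_i=0$ on $\Delta$ and $b_i\geq0$ on $F_i$ has this form: take $\theta_i=2b_i+Cx_i$ with $C$ large. If allele $j$ mutates to allele $i$ at rate $\pi_{ji}/2$, then $\theta_i(z)=\sum_{j\neq i}z_j\pi_{ji}$ on $F_i$, whatever the selection.
\end{remark}

The letters $C$ and $c$ denote positive constants which may change from line to line. Since the coefficients are bounded, the exponential martingale inequality gives
\begin{equation}\label{eq:gauss}
 \PP_x\Big(\sup_{s\leq t}\|X_s-x\|\geq u\Big)\leq Ce^{-cu^2/t},\qquad t,u>0.
\end{equation}
In particular, paths are locally H\"older continuous of order $1/3$. We also have
\begin{equation}\label{eq:zerotime}
 \int_0^\infty1_{\{X^i_s=0\}}\theta_i(X_s)\dif s=0\qquad\text{a.s.}
\end{equation}
Indeed, as in \cite[Proposition 4.1]{JKRSSV}, the integral up to time $t$ is the semimartingale local time $\widetilde L^0_t$ of $X^i$. This vanishes because $\widetilde L^y_t$ is right-continuous in $y$ and $\int_0^1y^{-1}\widetilde L_t^y\dif y\leq t$.

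\begin{lemma}\label{lem:polar}
Let $E=\{z\in F_I:\theta_I(z)\geq1\}$. For every $x\in\Delta$, $\PP_x$-a.s.\ $X_t\notin E$ for all $t>0$.
\end{lemma}

\begin{proof}
Assume $E\neq\emptyset$, and let $\rho$ be a regularised distance to $E$ \cite[Chapter VI, Theorem 2]{Stein}. Off $E$ it is smooth and comparable to the distance, with $\|\nabla\rho\|\leq C$ and $\|\nabla^2\rho\|\leq C/\rho$. On $\Delta$ we have $x_I\leq C\rho$ and $\theta_I\geq1-C\rho$. Hence $v=x_I+\rho^3$ satisfies, for some $C_0$,
\[
 2\GG v\geq1-C_0v^{1/3},\qquad \nabla v\cdot\Sigma\nabla v\leq x_I+Cx_I\rho^2+C\rho^4\leq v(1+C_0v^{1/3}).
\]
Take $f$ with $f'(u)=-u^{-1}\exp(6C_0u^{1/3})$. These inequalities give $\GG(f\circ v)\leq0$ where $v$ is small, so $\GG(f\circ v)$ is bounded above on $\Delta\setminus E$. As $f\circ v$ tends to infinity at $E$, the process does not reach $E$ from outside.

The process cannot remain in $E$ over a time interval either, since $X_I$ would vanish there while having drift at least $1/2$. It is therefore outside $E$ at arbitrarily small rational times, and the Markov property completes the proof.
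\end{proof}

\section{The killed diffusion}\label{sec:killed}

Fix a non-empty set $S$ of alleles, and put
\[
 \partial=\bigcup_{i\in S}F_i,\qquad D=\Delta\setminus\partial,\qquad\zeta=\inf\{t>0:X_t\in\partial\}.
\]
The choice $S=\{1,\dots,K\}$ gives the whole boundary, and $S=\{i\}$ describes the successive lives of allele $i$. Define $\alpha_i=1\wedge(1-\theta_i)^+$ for $i\in S$, and $\alpha_i=0$ otherwise.

\begin{definition}
The \emph{conjugate diffusion} is the Wright--Fisher diffusion with $\theta^*=\theta+2\alpha$. Its law, generator and drift are denoted by $\PP^*_x$, $\GG^*$ and $b^*$.
\end{definition}

For $i\in S$ we have $\theta_i^*=1+|1-\theta_i|\geq1$ on $\Delta$. By Lemma \ref{lem:polar}, the conjugate diffusion stays in $D$ at all positive times, wherever it starts. Note that $b^*=b+\Sigma\beta$ on $D$, where $\beta_i=\alpha_i/x_i$ for $i\in S$ and $\beta_i=0$ otherwise.

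The two diffusions should be linked by the function $\prod_ix_i^{\alpha_i(x)}$, but this need not be differentiable. We therefore smooth the exponents. Let $\alpha_i(r,x)=\EE[\alpha_i(x+\sqrt r\,W)]$, with $W$ a standard Gaussian vector, and set
\begin{equation}\label{eq:h}
 h(x)=\exp\bigg(-\sum_{i\in S}\int_{x_i}^1\alpha_i(r,x)\frac{\dif r}r\bigg)=\frac1{w(x)}\prod_{i\in S}x_i^{\alpha_i(x)}.
\end{equation}
Here $0^0=1$ and $\log w(x)=\sum_{i\in S}\int_{x_i}^1(\alpha_i(r,x)-\alpha_i(x))\,r^{-1}\dif r$. Since $|\alpha_i(r,x)-\alpha_i(x)|\leq C\sqrt r$, the function $w$ is continuous and positive on $\Delta$. It equals $1$ when $\theta$ is constant. The function $h$ is continuous at every point of $D$ and of
\[
 \partial_0=\{h=0\}=\{z\in\Delta:z_i=0\text{ and }\theta_i(z)<1\text{ for some }i\in S\}.
\]
By Lemma \ref{lem:polar}, $X$ lies in $D\cup\partial_0$ at all positive times. On $D$ we define
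\[
 \gamma=\nabla\log h-\beta,\qquad q=\frac{\GG h}h,\qquad V=\sum_{i\in S}x_i^{-1/2},\qquad\Lambda=1+\sum_{i\in S}\log\frac1{x_i}.
\]
As $\prod_{i\in S}x_i\leq h\leq1$, we have
\begin{equation}\label{eq:small}
 V\geq\eps^{-1/(2K)}\quad\text{and}\quad\Lambda\geq\log(1/\eps)\qquad\text{on }\{h\leq\eps\}.
\end{equation}
The next lemma is proved in Appendix \ref{app}. Its content is that the terms of order $1/x_i$ in $q$ cancel.

\begin{lemma}\label{lem:h}
On $D$ we have $|q|+\gamma\cdot\Sigma\gamma\leq CV$ and $|(\Sigma\gamma)_j|\leq C\sqrt{x_j}\,\Lambda$ for every $j$. Moreover
\begin{equation}\label{eq:sigmagamma}
 \|\Sigma(x)\gamma(x)\|\leq C+\sum_{i\in S}\int_{x_i}^1\|\Sigma(x)\nabla\alpha_i(r,x)\|\frac{\dif r}r.
\end{equation}
If $\theta$ is constant, then $\gamma=0$ and $q=-\kappa$, where $\kappa=|\alpha|(|\theta|+|\alpha|-1)/2$.
\end{lemma}

Under $\PP_x^*$, let $M^*_t=X_t-X_0-\int_0^tb^*(X_s)\dif s$ and
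\begin{equation}\label{eq:A}
 N_t=\int_0^t\gamma(X_s)\cdot\dif M^*_s,\qquad A_t=N_t-\tfrac12\langle N\rangle_t+\int_0^tq(X_s)\dif s.
\end{equation}
Let $\PP^h_x$ be the law with density $\exp(N_t-\langle N\rangle_t/2)$ with respect to $\PP_x^*$ up to each time $t$. Under these laws $X$ is strong Markov, with drift $b^*+\Sigma\gamma$. The following lemma shows, among other things, that these definitions make sense for every $x\in\Delta$. We write
\[
 \cA_t=\int_0^tV(X_s)\dif s+\sup_{s\leq t}|A_s|,\qquad T_\eps=\inf\{t\geq0:h(X_t)\geq\eps\}.
\]

\begin{lemma}\label{lem:moments}
Let $\QQ_x$ be $\PP_x^*$ or $\PP_x^h$, and let $p>0$. The following hold uniformly in $x\in\Delta$.
\begin{enumerate}
\item[(a)] $\QQ_x[e^{p\cA_t}]\leq C_pe^{C_pt}$, and $\QQ_x[\cA_t]\to0$ as $t\to0$.
\item[(b)] For all sufficiently small $\eps$,
\[
 \QQ_x\big[e^{p\cA_{T_\eps}}\big]\leq C_p,\qquad\QQ_x[T_\eps]\leq C\eps^{1/(2K)},\qquad\QQ_x\bigg[\Big(\int_0^{T_\eps}V(X_s)\dif s\Big)^2\bigg]\leq C\,\QQ_x[T_\eps].
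\]
\end{enumerate}
\end{lemma}

\begin{proof}
We apply the argument first to $\PP_x^*$. This shows that $A$ is well defined and that Novikov's condition holds. The same argument then applies to $\PP_x^h$.

Let $i\in S$ and $R=\sqrt{X^i}$. At positive times, It\^o's formula and Lemma \ref{lem:h} give
\[
 \dif R_t=\dif m^i_t+\frac{2\theta_i^*(X_t)-1}{8R_t}\dif t+O(\Lambda(X_t))\dif t,
\]
where $m^i$ is a martingale starting at $0$ with $\dif\langle m^i\rangle_t\leq\dif t/4$. The numerator $2\theta_i^*-1$ lies in $[1,C]$. Fix $0<s<t$, and put $\bar m_t=\sum_i\sup_{u\leq t}|m^i_u|$ and $\varrho=2\bar m_t+C\int_s^t\Lambda(X_u)\dif u$. Starting from the last time in $[s,t]$ at which $R\leq R_s+\sqrt t$, we find $R_t\leq R_s+\varrho+C\sqrt t$. Consequently
\[
 \frac18\int_s^t\frac{\dif u}{R_u}\leq R_t-R_s+\varrho\leq2\varrho+C\sqrt t.
\]
We sum over $i$, absorb the integral of $\Lambda$ by using $\Lambda\leq\eta V+C_\eta$ with $\eta$ small, and let $s\to0$. The result is the pathwise bound
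\begin{equation}\label{eq:pathwise}
 \int_0^tV(X_u)\dif u\leq C(\bar m_t+\sqrt t+t).
\end{equation}
The variable $\bar m_t/\sqrt t$ has Gaussian tails. By Lemma \ref{lem:h}, the bracket of $A$ and the variation of its drift are at most $C\int_0^tV(X_u)\dif u$. Part (a) follows from the exponential martingale and Doob inequalities.

By \eqref{eq:small} and \eqref{eq:pathwise}, $\QQ_x(T_\eps\geq k)\leq C\exp(-c\eps^{-1/K}k)$ for $k\geq1$ and small $\eps$. We split according to the integer part of $T_\eps$, and use (a) and the Cauchy--Schwarz inequality, to get the first bound in (b). The second follows from the first and \eqref{eq:small}. Finally, \eqref{eq:pathwise} and Doob's inequality bound the third expectation by $C\QQ_x[T_\eps+T_\eps^2]$, and the Markov property gives $\QQ_x[T_\eps^2]\leq2\QQ_x[T_\eps]\sup_y\QQ_y[T_\eps]$.
\end{proof}

\begin{proposition}\label{prop:killed}
For $x\in D$, a stopping time $T$ and an $\cF_T$-measurable $F\geq0$,
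\begin{equation}\label{eq:girsanov}
 \EE_x[F;\,T<\zeta]=h(x)\,\EE_x^*\left[F\frac{e^{A_T}}{h(X_T)};\,T<\infty\right].
\end{equation}
If $F$ is a bounded continuous function on $C([0,t],\Delta)$, then $x\mapsto\EE_x^*[Fe^{A_t}]$ is continuous on the whole of $\Delta$.
\end{proposition}

\begin{proof}
The definitions give $\GG^*\log h=q+\frac12\beta\cdot\Sigma\beta-\frac12\gamma\cdot\Sigma\gamma$. By It\^o's formula, $h(x)e^{A_t}/h(X_t)$ is therefore the stochastic exponential of $-\int\beta(X)\cdot\dif M^*$. Let $\zeta_k$ be the first time that $\min_{i\in S}X^i\leq1/k$. Girsanov's theorem and uniqueness for the stopped martingale problem \cite[Theorem 4.6.1]{EK} give \eqref{eq:girsanov} with both sides restricted to $\{T<\zeta_k\}$. As $k\to\infty$, $\zeta_k$ increases to $\zeta$ under $\PP_x$ and to infinity under $\PP_x^*$. This proves \eqref{eq:girsanov}.

For the continuity, Lemma \ref{lem:moments}(a) provides uniform integrability. It thus suffices to approximate $A_t$ in probability, uniformly in $x$, by continuous functionals of the path. By the same lemma we may replace $A_t$ by $A_t-A_s$, with $s>0$ small. The functions
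\[
 x\mapsto\PP_x^*\Big(\min_{i\in S}\min_{s\leq u\leq t}X^i_u\leq\eta\Big)
\]
are upper semicontinuous and decrease to $0$ as $\eta\to0$. By Dini's theorem they do so uniformly. Hence we may replace $\gamma$ and $q$ by continuous functions on $\Delta$. The Riemann sums of the integrals in \eqref{eq:A} are then continuous functionals, and by \eqref{eq:gauss} they converge in $L^2(\PP_x^*)$ uniformly in $x$.
\end{proof}

\subsection{Estimates of the survival probability}
We next show that $h$ gives the exact order of the survival probability, including near the corners.

\begin{proposition}\label{prop:survival}
For every $t>0$ there is $c_t>0$ such that
\[
 c_t\,h(x)\leq\PP_x(\zeta>t)\leq C(1+t^{-4K})\,h(x),\qquad x\in D.
\]
\end{proposition}

\begin{proof}
The lower bound follows from Proposition \ref{prop:killed} and $h\leq1$. For the upper bound, fix a small $\eps_0$ and let $\delta\leq\eps\leq\eps_0$. By \eqref{eq:girsanov} and Lemma \ref{lem:moments}(b),
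\begin{equation}\label{eq:reach}
 \PP_x(T_\eps<\zeta)\leq Ch(x)/\eps.
\end{equation}
Consider the expected time spent in $\{\delta/2\leq h\leq\delta\}$ before $\zeta\wedge T_\eps$. To bound it, we may start the process at a point $y$ of this set. By \eqref{eq:girsanov} and \eqref{eq:small}, it is then at most
\[
 2\,\EE_y^*\int_0^{T_\eps}e^{A_s}1_{\{h(X_s)\leq\delta\}}\dif s\leq2\delta^{1/(2K)}\,\EE_y^*\big[\cA_{T_\eps}e^{\cA_{T_\eps}}\big]\leq C\delta^{1/(2K)}.
\]
Summing over $\delta=2^{-j}\eps$ gives $\sup_{y\in D}\EE_y[\zeta\wedge T_\eps]\leq C\eps^{1/(2K)}$. By Kac's moment formula, $\sup_{y\in D}\EE_y[(\zeta\wedge T_\eps)^{4K}]\leq C\eps^2$.

Now put $\eps_k=2^{-k}\eps_0$ and write $\zeta\wedge T_{\eps_0}=\sum_{k\geq0}(\zeta\wedge T_{\eps_k}-\zeta\wedge T_{\eps_{k+1}})$. By \eqref{eq:reach} and the strong Markov property, the moment of order $4K$ of the $k$th term is at most $Ch(x)\eps_k$. Minkowski's inequality yields $\EE_x[(\zeta\wedge T_{\eps_0})^{4K}]\leq Ch(x)$. We conclude with Markov's inequality and \eqref{eq:reach}.
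\end{proof}

\section{Excursions}\label{sec:exc}

Let $U$ be the set of continuous paths $\omega:\RR_+\to\Delta$ which have lifetime $\zeta(\omega)\in(0,\infty]$ and are constant after it. We call a measure on $U$ \emph{Markovian} if, for every stopping time $T>0$, on $\{T<\zeta\}$ and given $\cF_T$, the path $\omega_{T+\cdot}$ has the law of $X$ started at $\omega_T$ and stopped at $\zeta$.

\begin{definition}
For $z\in\Delta$, let $n_z$ be the Markovian measure on $U$ such that
\begin{equation}\label{eq:n}
 n_z(F;\,T<\zeta)=\EE_z^*\left[F\frac{e^{A_T}}{h(X_T)};\,T<\infty\right]
\end{equation}
for all stopping times $T>0$ and all $\cF_T$-measurable $F\geq0$.
\end{definition}

To construct it, weight $\PP_z^*$ by $e^{A_s}/h(X_s)$ up to a time $s>0$, and continue with the original diffusion stopped at $\zeta$. By \eqref{eq:girsanov} and the additivity of $A$, this measure satisfies \eqref{eq:n} on $\{T>s\}$, and for $s'>s$ its restriction to $\{\zeta>s'\}$ is the measure built from $s'$. We take the increasing limit as $s\to0$.

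For $z\in D$, $n_z$ is the law of the stopped diffusion divided by $h(z)$. By Proposition \ref{prop:killed}, $z\mapsto n_z(\zeta>t)$ is lower semicontinuous on $\Delta$. Proposition \ref{prop:survival} therefore gives the first of the bounds
\begin{equation}\label{eq:finite}
 \sup_{z\in\Delta}n_z(\zeta>t)\leq C(1+t^{-4K}),\qquad\sup_{z\in\Delta}n_z\Big(\sup_s\|\omega_s-z\|\geq\eta\Big)<\infty\quad(\eta>0).
\end{equation}
For the second, a path which moves by $\eta$ before time $1$ must move by $\eta/(2k^2)$ during $[2^{-k},2^{1-k}]$ for some $k\geq1$. By the first bound and \eqref{eq:gauss}, these events have summable masses.

\begin{lemma}\label{lem:unique}
Let $z\in\Delta$, and let $\nu$ be a Markovian measure carried by paths starting at $z$, with $\nu(\zeta>t)<\infty$ for all $t>0$. Then $\nu$ is a constant multiple of $n_z$. Moreover, every $z\in\partial_0$ is regular, that is, $\PP_z(\zeta=0)=1$.
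\end{lemma}

\begin{proof}
Let $\sigma=\eta\wedge\inf\{s:\|\omega_s-z\|\geq\eta\}$ and $c_\eta=\nu(h(\omega_\sigma);\sigma<\zeta)$. For $F$ as in the last part of Proposition \ref{prop:killed}, put $\Psi=F\,h(\omega_t)1_{\{t<\zeta\}}$. The function $\Psi(\omega_{\sigma+\cdot})1_{\{\sigma<\zeta\}}$ tends to $\Psi(\omega)$ as $\eta\to0$, and is bounded by $C1_{\{t<\zeta\}}$. By dominated convergence and the Markov property,
\[
 \nu(\Psi)=\lim_{\eta\to0}\nu\big(h(\omega_\sigma)\,n_{\omega_\sigma}(\Psi);\,\sigma<\zeta\big)=\lim_{\eta\to0}c_\eta\big(n_z(\Psi)+o(1)\big),
\]
because $n_y(\Psi)=\EE_y^*[Fe^{A_t}]$ is continuous in $y$. The choice $F=1$ shows that $c_\eta$ has a finite limit $c_0$. Hence $\nu=c_0n_z$.

If $z\in\partial_0$ were not regular, then by Blumenthal's law we could take for $\nu$ the law of $X$ started at $z$ and stopped at $\zeta$. Since $h$ is continuous at $z$, we would get $c_0=h(z)=0$, which is impossible for a probability measure.
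\end{proof}

Let $G$ be the set of strictly positive left endpoints of the components of $\{t:X_t\in D\}$. For $g\in G$, the \emph{excursion} $\xi_g\in U$ is the path $X_{g+\cdot}$ stopped on its return to $\partial$. We can now state the main result.

\begin{theorem}\label{thm:exit}
Assume \eqref{eq:ass}. There is a unique continuous additive functional $L$, increasing only when $X\in\partial$, such that
\begin{equation}\label{eq:exit}
 \EE_x\sum_{g\in G}Z_g\,F(\xi_g)=\EE_x\int_0^\infty Z_s\,n_{X_s}(F)\dif L_s
\end{equation}
for all $x\in\Delta$, all predictable $Z\geq0$ and all measurable $F\geq0$. It is given by the limit in probability
\begin{equation}\label{eq:L}
 L_t=\lim_{\eps\to0}\eps\,\#\{g\in G:\ g\leq t,\ T_\eps(\xi_g)<\zeta(\xi_g)\}.
\end{equation}
Almost surely, exactly one allele of $S$ is absent at the start of each excursion.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:polar} and \ref{lem:unique}, all the points $X_g$, $g\in G$, are regular for $\partial$. In this situation \cite[Theorems 4.1 and 5.1]{Mai} provide a pair $(L',n')$ satisfying \eqref{eq:exit}. Here $L'$ is a continuous additive functional carried by $\partial$, with bounded $1$-potential, and $n'$ is a kernel of Markovian measures with $n'_z(1-e^{-\zeta})\leq1$. As $\xi_g$ starts at $X_g$, we may set $n'_z=0$ whenever $n'_z$ is not carried by paths starting at $z$.

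Lemma \ref{lem:unique} now gives $n_z'=c_0(z)n_z$. The function $c_0(z)=n'_z(\zeta>1)/n_z(\zeta>1)$ is bounded, since $n_z(\zeta>1)\geq\EE_z^*[e^{A_1}]\geq c$. Thus $L=\int c_0(X)\dif L'$ satisfies \eqref{eq:exit}.

Put $\tau_\ell=\inf\{t:L_t>\ell\}$ and $Y_\ell=X_{\tau_\ell}$. Taking for $Z$ the indicator of $(r,\tau_{L_r}]$, with $r$ rational, shows that distinct excursions have distinct local times. Taking for $Z$ the indicator of $(\tau_\ell,\tau_{\ell'}]$, multiplied by an $\cF_{\tau_\ell}$-measurable variable, shows that the point process $\{(L_g,\xi_g):g\in G\}$ has $(\cF_{\tau_\ell})$-compensator
\begin{equation}\label{eq:comp}
 1_{\{\tau_{\ell-}<\infty\}}\dif\ell\;n_{Y_{\ell-}}(\dif\omega).
\end{equation}
For $z\in\partial_0$, \eqref{eq:n} and Lemma \ref{lem:moments} show that $\eps\,n_z(T_\eps<\zeta)=\EE_z^*[e^{A_{T_\eps}}]$ tends boundedly to $1$. Hence, in the local time scale, the compensator of the rescaled count in \eqref{eq:L} tends to $\ell\wedge L_\infty$, while the compensated count is a martingale with variance at most $C\eps\ell$. Doob's inequality gives \eqref{eq:L}, and with it the uniqueness of $L$.

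Finally, let $i\neq j$ belong to $S$. Consider a point $z\in F_i\cap F_j$ with $\theta_j(z)<1$; by Lemma \ref{lem:polar} no other point of $F_i\cap F_j$ is visited. The conjugate diffusion associated with the set $\{i\}$ has $\theta_j^*=\theta_j$. By the regularity statement of Lemma \ref{lem:unique}, applied to that diffusion and the set $\{j\}$, it returns from $z$ to $F_j$ at arbitrarily small times. By \eqref{eq:n} and \eqref{eq:exit} for the set $\{i\}$, so does every excursion from $F_i$ which starts in $F_j$. Hence no excursion from $\partial$ starts in $F_i\cap F_j$.
\end{proof}

For parent-independent mutation the excursion measures are given by series. Let $d_m(t)$ be the probability that the death process which starts from infinity, and jumps from $k$ to $k-1$ at rate $k(k+|\theta^*|-1)/2$, is in state $m$ at time $t$. Write $B(v)=\prod_i\Gamma(v_i)/\Gamma(|v|)$. Let $\dif y$ be Lebesgue measure on $\Delta$ in any $K-1$ coordinates, and let $\sigma_j$ be the corresponding measure on $F_j$ (a unit mass if $K=2$).

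\begin{corollary}\label{cor:pim}
Let $\theta$ be constant and $S=\{1,\dots,K\}$. The entrance law is $n_z(\omega_t\in\dif y,\,t<\zeta)=u_t(z,y)\dif y$, where
\[
 u_t(z,y)=e^{-\kappa t}\sum_{m=0}^\infty d_m(t)\sum_{k\in\mathbb Z_+^K,\ |k|=m}\binom mk\frac{\prod_iz_i^{k_i}\,y_i^{k_i+(\theta_i-1)^+}}{B(\theta^*+k)}.
\]
The joint law of the lifetime and the endpoint is
\[
 n_z(\zeta\in\dif t,\,\omega_\zeta\in\dif y)=\frac12\sum_{j=1}^K(1-\theta_j)^+\,u_t(z,y)\,\sigma_j(\dif y)\dif t,\qquad0<t<\infty.
\]
\end{corollary}

\begin{proof}
Here $A_t=-\kappa t$. Under $\PP_z^*$, the law of $X_t$ is the mixture of the Dirichlet$(\theta^*+k)$ laws with weights $d_{|k|}(t)\binom{|k|}k\prod_iz_i^{k_i}$ \cite{EG}. Substitution in \eqref{eq:n} gives the first formula.

The $d_m(t)$ and their derivatives decay faster than exponentially in $m$, locally uniformly in $t>0$. So $u_t=u_t(z,\cdot)$ is the product of $\prod_iy_i^{(\theta_i-1)^+}$ and a function which is smooth on $(0,\infty)\times\Delta$. In the interior it solves the forward equation. For $f\in C^2(\Delta)$ and $0<s<t$, Dynkin's formula gives
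\[
 n_z(f(\omega_\zeta);\,s<\zeta\leq t)=\int_s^t\!\!\int_\Delta(u_r\,\GG f-f\,\partial_ru_r)\dif y\dif r.
\]
We apply Green's formula on $\{\min_jy_j\geq\delta\}$. In coordinates which include $y_j$, the boundary integrand on $\{y_j=\delta\}$ is
\[
 f\Big(\frac12\sum_k\partial_k(\Sigma_{jk}u_r)-b_ju_r\Big)-\frac12u_r(\Sigma\nabla f)_j=\frac{1+(\theta_j-1)^+-\theta_j}2\,fu_r+O(\delta).
\]
The numerator equals $(1-\theta_j)^+$, and we let $\delta\to0$.
\end{proof}

\begin{remark}
For $K=2$ and constant $\theta_1,\theta_2\in(0,1)$, Lemma \ref{lem:unique} shows that the measures $n^{0\to1}$ and $n^{1\to0}$ of \cite{JKRSSV} are constant multiples of the measures $n_z$ at the two endpoints.
\end{remark}

We turn to the construction of paths. By \eqref{eq:finite}, $n$ is a countable sum of bounded kernels. There is therefore a measurable map $\Phi:\partial_0\times\RR_+\to U\cup\{\dagger\}$ such that $\Phi(z,\cdot)$ carries Lebesgue measure to $n_z$ on $U$. The symbol $\dagger$ stands for no excursion.

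Let $\Xi$ be a Poisson process on $\RR_+^2$ with unit intensity, let $z\in\partial_0$, and let $\eps$ be small. Take the atom $(\ell,u)$ of $\Xi$ with the smallest $\ell$ for which $\Phi(z,u)$ is a path with $T_\eps<\zeta$, and follow this path until its lifetime. If the lifetime is finite, the endpoint lies in $\partial_0$. We then repeat the step with the endpoint in place of $z$, using the atoms after $\ell$. Denote the concatenated path by $X^\eps$.

\begin{theorem}\label{thm:poisson}
Assume \eqref{eq:ass}.
\begin{enumerate}
\item[(i)] On an extension of the probability space of $X$, one can choose $\Xi$ so that the excursions of $X$, indexed by local time, are exactly the paths $\Phi(Y_{\ell-},u)\neq\dagger$ with $(\ell,u)\in\Xi$ and $\tau_{\ell-}<\infty$.
\item[(ii)] Suppose that $\theta$ is continuously differentiable, or that $\theta_i>0$ on $\Delta$ for all $i\in S$. Then $X^\eps$ is defined for all times, and its law converges weakly on $C(\RR_+,\Delta)$ to $\PP_z$ as $\eps\to0$.
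\end{enumerate}
\end{theorem}

\begin{proof}
If the compensator of a point process is the image of a fixed measure under a predictable map, then on an extended space the point process is the image of a Poisson process under that map \cite[Theorem II.7.4]{IW}. Together with \eqref{eq:comp}, this gives (i).

For (ii), we compare $X^\eps$ with a process $\widehat X$ made of the following cycles. From a point $y\in\partial_0$, run $\PP_y^h$ until $T_\eps$; we call this part the \emph{ascent}. Then run the original diffusion until it hits $\partial$. A cycle of $X^\eps$ from $y$ has law $n_y(\,\cdot\mid T_\eps<\zeta)$. By \eqref{eq:n}, its density with respect to a cycle of $\widehat X$ is
\begin{equation}\label{eq:tilt}
 \frac{e^{Q}}{\EE_y^h[e^Q]},\qquad Q=\int_0^{T_\eps}q(X_s)\dif s.
\end{equation}
By Proposition \ref{prop:survival}, each cycle of either process lasts longer than $1$ with conditional probability at least $c\eps$. So the number of cycles begun by a fixed time $t$ has finite mean, and both processes are defined for all times. Constants below may depend on $t$.

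\emph{Step 1: the ascents take little time.} Let $\chi_s$ be the indicator that $\widehat X$ is in an ascent. Then $\widehat X$ has diffusion matrix $\Sigma$ and drift $b+\chi(\Sigma\beta+\Sigma\gamma)$, and $\Sigma\beta$ is bounded. For a function $f$ of $\chi$ and $x$, we abbreviate $\mathcal I(f)=\EE\int_0^tf(\chi_s,\widehat X_s)\dif s$. By Lemma \ref{lem:moments}(b), $\mathcal I(\chi\Lambda)$ is finite.

For $i\in S$, Lemma \ref{lem:h} shows that the drift of $\widehat X^i$ is at least $\chi/2-Cx_i-C\chi\sqrt{x_i}\Lambda$. Let $0<\delta<\eta<1$, and take $f$ with $f'(u)=\log\frac{u+\eta}{u+\delta}$. Then $0\leq f'(u)\leq\sqrt{\eta/u}$ and $uf''(u)\geq-1$. Applying It\^o's formula to $f(\widehat X^i)$ and letting $\delta\to0$ gives
\[
 \mathcal I\big(\chi\log(1+\eta/x_i)\big)\leq C+C\sqrt\eta\;\mathcal I(\chi\Lambda).
\]
Summing over $i$, we get $\mathcal I(\chi\Lambda)\leq C_\eta+C\sqrt\eta\,\mathcal I(\chi\Lambda)$. We fix $\eta$ small and use \eqref{eq:small} to obtain
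\begin{equation}\label{eq:ascent}
 \mathcal I(\chi\Lambda)\leq C,\qquad\mathcal I(\chi)\leq C/\log(1/\eps).
\end{equation}

\emph{Step 2: the additional drift vanishes.} Let $0<p\leq1/2$ and $i\in S$. Choose a smooth $\rho\geq0$ on $\Delta$ which equals $1$ on $\{\theta_i\geq3p\}$ and $0$ on $\{\theta_i\leq2p\}$. The drift of $\rho(\widehat X)(\widehat X^i+\delta)^{1-p}$ is at least
\[
 \tfrac12p(1-p)\,\rho\,(x_i+\delta)^{-p}-C_p(1+\chi\Lambda).
\]
Hence $\mathcal I(x_i^{-p}1_{\{\theta_i\geq3p\}})\leq C_p$. By \eqref{eq:ascent} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:transverse}
 \mathcal I\big(\chi\log(1/x_i)1_{\{\theta_i\geq3p\}}\big)\to0\qquad\text{as }\eps\to0.
\end{equation}

Given $\eta>0$, we claim that $p$ can be chosen so that $\|\Sigma(x)\nabla\alpha_i(r,x)\|\leq\eta$ whenever $\theta_i(x)<3p$ and $r<p$. If $\theta_i$ is positive, this is vacuous for small $p$. If $\theta$ is continuously differentiable, the norm is at most $\EE\|\Sigma(x)\nabla\theta_i(x+\sqrt rW)\|$, which is continuous in $(r,x)$. It vanishes when $r=\theta_i(x)=0$, because $x$ then minimises $\theta_i$ on the relatively open face containing it, and the rows of $\Sigma(x)$ are tangent to that face. The claim follows by compactness. Since $\nabla\alpha_i(r,x)$ is bounded, \eqref{eq:sigmagamma} now gives
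\[
 \|\Sigma\gamma\|\leq C_p+\eta\Lambda+C\sum_{i\in S}\log(1/x_i)1_{\{\theta_i\geq3p\}}.
\]
As $\eta$ is arbitrary, \eqref{eq:ascent} and \eqref{eq:transverse} imply $\mathcal I(\chi\|\Sigma\beta+\Sigma\gamma\|)\to0$. The laws of $\widehat X$ are therefore tight, and every limit solves the martingale problem for $\GG$. So they converge to $\PP_z$.

\emph{Step 3: the densities \eqref{eq:tilt} are negligible.} Put $\bar Q=\int_0^{T_\eps}|q(X_s)|\dif s$. The relative entropy of a cycle of $\widehat X$ with respect to a cycle of $X^\eps$ is
\[
 \log\EE_y^h[e^Q]-\EE_y^h[Q]\leq\EE_y^h[e^Q-1-Q]\leq\EE_y^h[\bar Q^2e^{\bar Q}].
\]
We use the strong Markov property at the time when $\int|q(X_s)|\dif s$ reaches $1$. By Lemma \ref{lem:moments}(b), the event $\{\bar Q>1\}$ then contributes at most $C\,\PP_y^h(\bar Q\geq1)$ to the last expectation. So the entropy is at most $C\,\EE_y^h[\bar Q^2]$, which by the same lemma is at most $C\,\EE_y^h[T_\eps]$.

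Whether a cycle begins by time $t$ is determined by the earlier cycles. By the chain rule, the relative entropy of $\widehat X$ with respect to $X^\eps$ on $[0,t]$ is thus at most $C$ times the expected total length of the ascents begun by time $t$. This length is at most $\mathcal I(\chi)+\sup_y\EE_y^h[T_\eps]$, which tends to $0$. By Pinsker's inequality, the total variation distance between the two laws on $[0,t]$ tends to $0$.
\end{proof}

\begin{remark}
By \eqref{eq:zerotime}, $X$ spends no time on the boundary if each boundary point $z$ has a coordinate with $z_j=0<\theta_j(z)$. This holds for every irreducible mutation matrix, and then the path is exactly the concatenation of the excursions in (i). Part (ii) also covers processes which spend positive time in $\partial$. The convergence is in law, and we do not claim that $X$ is a function of $\Xi$ when $K\geq3$.
\end{remark}

\subsection{The Hausdorff dimension and measure of the zero sets}
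For a non-empty proper subset $I$ of the alleles, let $\cR_I=\{t>0:X_t\in F_I\}$. For constant $\theta$, its dimension can be read from \cite{JKRSSV} by grouping alleles. In general it is determined by the points of $F_I$ which the path visits. We argue by comparison with one-dimensional processes, as is done for collision times in \cite{HA}.

\begin{theorem}\label{thm:dim}
Assume \eqref{eq:ass} and let $x\in\Delta$. Then $\PP_x$-a.s., for every open interval $J$ which meets $\cR_I$,
\[
 \dim_{\mathrm H}(\cR_I\cap J)=1-\inf\{\theta_I(X_t):t\in\cR_I\cap J\}.
\]
\end{theorem}

\begin{proof}
On an extended space, $Z=X_I$ satisfies
\[
 \dif Z=\tfrac12\big(\theta_I(X)-|\theta(X)|Z\big)\dif t+\sqrt{Z(1-Z)}\dif B
\]
for a Brownian motion $B$. For rational $r>0$ and $a\in(0,1)$, let $Z^{r,a}$ be the two-allele diffusion with parameters $(a,1/2)$, driven by $B$ and started from $0$ at time $d_r=\inf(\cR_I\cap[r,\infty))$. By \cite[Theorem 4.4]{JKRSSV}, its zero set has dimension $1-a$ in every interval $[d_r,d_r+s]$, $s>0$. Put
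\[
 H^a_s=\theta_I(X_s)-|\theta(X_s)|Z_s-a+(a+\tfrac12)Z_s.
\]
By the comparison theorem \cite[Theorem VI.1.1]{IW}, $Z\leq Z^{r,a}$ from time $d_r$ for as long as $H^a<0$, and $Z\geq Z^{r,a}$ for as long as $H^a>0$. Almost surely, all this holds for all $r$ and $a$.

Let $t\in\cR_I$. Then $\theta_I(X_t)<1$ by Lemma \ref{lem:polar}, and $H^a_t=\theta_I(X_t)-a$. Take $r<t$ close to $t$, so that $r\leq d_r\leq t$. If $a>\theta_I(X_t)$, the comparison shows that $\cR_I$ has dimension at least $1-a$ in every neighbourhood of $t$. If $a<\theta_I(X_t)$, it shows that $\cR_I$ has dimension at most $1-a$ in some neighbourhood of $t$. The theorem follows from the countable stability of dimension.
\end{proof}

For the rest of this section $S=\{i\}$, and we write $\alpha=\alpha_i$ and $\cR=\cR_{\{i\}}$. For a short interval $J=[s,s+r]$, define
\[
 \varphi(J)=\varphi_{\alpha(X_s)}(r),\qquad\text{where}\quad\varphi_a(r)=r^a\big(\log\log(1/r)\big)^{1-a}.
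\]
Let $\cH^\varphi(E)$ be the limit, as $\delta\to0$, of the infimum of $\sum_k\varphi(J_k)$ over all covers of $E$ by intervals of length at most $\delta$. Since $X$ is H\"older continuous, evaluating $\alpha(X)$ at another point of $J$ changes $\varphi(J)$ only by a factor $1+o(1)$. With $w$ as in \eqref{eq:h}, put
\[
 k_a=a^a(1-a)^{1-a},\qquad \psi(z)=w(z)\,k_a\frac{2^a\,\Gamma(1-a)}{\Gamma(1+a)}\quad\text{for }a=\alpha(z)\in(0,1).
\]

\begin{theorem}\label{thm:measure}
Assume \eqref{eq:ass} and let $x\in\Delta$. Then $\PP_x$-a.s., as measures on $(0,\infty)$,
\[
 \cH^\varphi(\cR\cap\dif t)=1_{\{\theta_i(X_t)>0\}}\psi(X_t)\dif L_t+1_{\{X_t^i=0\}}\dif t.
\]
In particular, if $\theta_i>0$ on $F_i$, then $\cH^\varphi(\cR\cap[0,t])=\int_0^t\psi(X_s)\dif L_s$ for all $t$.
\end{theorem}

For a stable subordinator of fixed index $a$, the gauge $\varphi_a$ is due to Taylor and Wendel \cite{TaW}, and the constant $k_a$ to Hawkes \cite{Haw}. We adapt their density and covering arguments to a varying index. Fix $\rho>0$ and let
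\[
 \cC_\rho=\{z\in F_i:\rho\leq\alpha(z)\leq1-\rho\}.
\]
Let $\psi_\rho$ equal $\psi$ on $\cC_\rho$ and $1$ elsewhere, and put $\bar L=\int\psi_\rho(X)\dif L$. From now on $\tau$ denotes the right-continuous inverse of $\bar L$, and $Y_u=X_{\tau_u}$. Let $r_a$ be the inverse function of $\varphi_a$ near $0$.

\begin{lemma}\label{lem:tails}
Fix $y>0$. Uniformly in $z\in\cC_{2\rho}$, and with $a=\alpha(z)$,
\begin{align}
 \PP_z\big(\tau_\delta\leq r_a(\delta/y)\big)&=\big(\log(1/\delta)\big)^{-y^{1/(1-a)}+o(1)}&&\text{as }\delta\to0,\label{eq:lower}\\
 \PP_z(\tau_\delta>r)&\leq C(\delta r^{-a}+r)&&\text{for all }\delta,r>0.\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
Limits in this proof are taken along arbitrary convergent sequences of starting points, which gives uniformity by compactness. We first show that, uniformly on $\cC_\rho$,
\begin{equation}\label{eq:exponent}
 n_z(1-e^{-\lambda\zeta})\sim\psi(z)\lambda^a/k_a\qquad\text{as }\lambda\to\infty.
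\end{equation}
Let $\mathbf e$ be an independent standard exponential variable, and put $t=\mathbf e/\lambda$. By \eqref{eq:finite}, the excursions on which $\alpha$ exceeds $1-\rho/2$ have bounded mass. So \eqref{eq:n} gives
\[
 \lambda^{-a}n_z(1-e^{-\lambda\zeta})=\EE_z^*\Big[e^{A_t}w(X_t)\lambda^{\alpha(X_t)-a}\,(\lambda X_t^i)^{-\alpha(X_t)};\,\alpha(X_t)\leq1-\tfrac\rho2\Big]+o(1).
\]
By Lemma \ref{lem:moments}(a) and \eqref{eq:gauss}, the product of the first three factors tends to $w(z)$ in every $L^p$. For $0<p<1$, It\^o's formula for $(X^i)^{1-p}$ gives $\EE_z^*\int_0^s(X^i_u)^{-p}\dif u\leq C_p(s^{1-p}+s)$, and hence $\EE_z^*[(\lambda X_t^i)^{-p}]\leq C_p$. The integrand is therefore uniformly integrable.

The process $(\lambda X^i_{s/\lambda})_{s\geq0}$ converges in law to the solution of $\dif Z=\frac12(1+a)\dif s+\sqrt Z\dif B$ with $Z_0=0$. As $2Z_s/s$ has the Gamma$(1+a)$ law, $\EE[Z_{\mathbf e}^{-a}]=2^a\Gamma(1-a)/\Gamma(1+a)$. This proves \eqref{eq:exponent}.

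Now let $z\in\cC_{2\rho}$, and let $\sigma$ be the first time that $\|X-z\|\geq\lambda^{-1/4}$. By \eqref{eq:gauss}, $\EE_z[e^{-\lambda\sigma}]\leq1/\lambda$ for large $\lambda$. Let $\tau'$ be the total lifetime of the excursions begun by time $\sigma\wedge\tau_\delta$. The exponential martingale associated with \eqref{eq:comp} is bounded, and gives
\[
 \EE_z\exp\Big(-\lambda\tau'+\int_0^{\sigma\wedge\tau_\delta}n_{X_s}(1-e^{-\lambda\zeta})\dif L_s\Big)=1.
\]
On $\{\tau_\delta<\sigma\}$ we have $\tau'=\tau_\delta$ by \eqref{eq:zerotime}, and the integral equals $(1+o(1))\delta\lambda^a/k_a$ by \eqref{eq:exponent}. On the complement the integral is at most $(1+o(1))\delta\lambda^a/k_a$, and both $\tau'$ and $\tau_\delta$ are at least $\sigma$. Hence, as $\lambda\to\infty$ and uniformly in $z$ and $\delta$,
\begin{equation}\label{eq:laplace}
 \EE_z[e^{-\lambda\tau_\delta}]=\exp\big(-(1+o(1))\delta\lambda^a/k_a\big)+O(1/\lambda).
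\end{equation}
The choice $\lambda=1/r$ gives \eqref{eq:upper}.

For \eqref{eq:lower}, put $r=r_a(\delta/y)$, $m=\log\log(1/r)$ and $\Theta(p)=yp^a/k_a$. By \eqref{eq:laplace}, $m^{-1}\log\EE_z[e^{-pm\tau_\delta/r}]\to-\Theta(p)$ for every $p>0$. Markov's inequality then gives
\[
 \limsup m^{-1}\log\PP_z(\tau_\delta\leq r)\leq-\sup_{p>0}(\Theta(p)-p)=-y^{1/(1-a)}.
\]
For the reverse bound, choose $p$ with $\Theta'(p)=s<1$. Under the law tilted by $e^{-pm\tau_\delta/r}$, Markov's inequality with nearby values of $p$ shows that $\tau_\delta/r\to s$ in probability. So the lower limit is at least $ps-\Theta(p)$, and we let $s\to1$. Finally, $m\sim\log\log(1/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Short intervals $J$ which meet $\{t:\theta_i(X_t)=0\}$ have $\varphi(J)$ asymptotic to their length. So $\cH^\varphi$ is Lebesgue measure on that set. The rest of $\cR$ is Lebesgue-null by \eqref{eq:zerotime}, and on it $0<\alpha(X)<1$ by Lemma \ref{lem:polar}. It thus suffices to prove, for each $\rho$, that a.s.
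\begin{equation}\label{eq:goal}
 \cH^\varphi(\cR\cap J_0)=\bar L(J_0)
\end{equation}
for every compact interval $J_0\subset(0,\infty)$ on which $3\rho\leq\alpha(X)\leq1-3\rho$. Here $\bar L(J)$ is the increment of $\bar L$ over $J$.

\emph{Lower bound.} Fix $y>1$ and put $\delta_k=y^{-k}$. The intervals of generation $k$ are $[u,u+\delta_k]$ with $u\in(y-1)\delta_k\mathbb Z_+$. Call such an interval \emph{fast} if $\tau_u<\infty$, $Y_u\in\cC_{2\rho}$ and
\[
 \tau_{u+\delta_k}-\tau_u\leq r_{\alpha(Y_u)}(\delta_k/y).
\]
By \eqref{eq:lower}, this has probability at most $k^{-y+o(1)}$, which is summable. We apply the Borel--Cantelli lemma and Fubini's theorem. Almost surely, for almost every $v$ and all sufficiently large $k$, no fast interval of generation $k$ lies within distance $y^2\delta_k$ of $v$.

Take such a $v$ with $\tau_v\in J_0$, and a short interval $J=[s,s']$ containing $\tau_v$, with $y\delta_k<\bar L(J)\leq y^2\delta_k$. Then $[\bar L_s,\bar L_{s'})$ contains an interval $[u,u+\delta_k]$ of generation $k$. It is not fast, and $[\tau_u,\tau_{u+\delta_k}]\subset J$. Therefore
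\[
 \varphi(J)\geq(1+o(1))\,\delta_k/y\geq y^{-4}\bar L(J).
\]
The measure $\dif\bar L$ is the image of Lebesgue measure under $\tau$. So the mass distribution principle gives $\cH^\varphi(\cR\cap J_0)\geq y^{-4}\bar L(J_0)$, and we let $y\to1$.

\emph{Upper bound.} Fix $y\in(0,1)$. For small $\delta$, put $\mu=\log(1/\delta)$ and $\delta_j=\lceil\mu^6\rceil^j\delta$. Let $j_0$ be the largest $j$ with $\delta_j\leq\sqrt\delta$, so that $j_0=\mu^{1-o(1)}$. Consider the points $u\in\delta\mathbb Z_+$ with $\tau_u<\infty$ and $Y_u\in\cC_{3\rho}$. Call such a point \emph{good} if
\begin{equation}\label{eq:good}
 \tau_{u+\delta_j}-\tau_u\leq r_{\alpha(Y_u)}(\delta_j/y^2)\qquad\text{for some }1\leq j\leq j_0,
\end{equation}
and \emph{bad} otherwise. We claim that each $u$ is bad with probability $O(\mu^{-4})$.

By the strong Markov property, we may take $u=0$ and start at $z\in\cC_{3\rho}$. Let $a=\alpha(z)$. Let $E$ be the event that $\|X_s-z\|\leq\delta^{1/8}$ for $s\leq\sqrt\delta$, and that $\tau_{\delta_{j-1}}\leq(\delta_j/\mu)^{1/a}$ for $1\leq j\leq j_0$. By \eqref{eq:gauss} and \eqref{eq:upper}, $\PP_z(E^c)=O(\mu^{-4})$. On $E$, each $Y_{\delta_{j-1}}$ lies within $\delta^{1/8}$ of $z$. Whenever it does, \eqref{eq:lower} shows that the event
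\[
 E_j=\big\{\tau_{\delta_j}-\tau_{\delta_{j-1}}\leq r_{\alpha(Y_{\delta_{j-1}})}(\delta_j/y)\big\}
\]
has probability at least $\mu^{-y+o(1)}$, conditionally on the path up to $\tau_{\delta_{j-1}}$. So the probability that $E$ occurs and no $E_j$ does is at most $\exp(-\mu^{1-y+o(1)})$. On $E\cap E_j$ we have
\[
 \tau_{\delta_j}\leq(\delta_j/\mu)^{1/a}+(1+o(1))\,r_a(\delta_j/y)\leq r_a(\delta_j/y^2).
\]
This proves the claim.

For bad $u$, we cover $\cR\cap[\tau_u,\tau_{u+\delta}]$ by intervals $[s,s+r_{\alpha(X_s)}(\delta/y)]$. The first starts at $\tau_u$, and each later one starts at the first point of $\cR$ after its predecessor. We stop when $\tau_{u+\delta}$ is reached, or when the next starting time $s$ is infinite or has $X_s\notin\cC_{3\rho}$. This procedure makes sense for good $u$ as well. By \eqref{eq:lower}, each interval is the last with conditional probability at least $1/\mu$, so their number has second moment at most $2\mu^2$. Each has $\varphi$-value $\delta/y$. By the Cauchy--Schwarz inequality, the expected total $\varphi$-value over the bad points in any bounded range is
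\[
 O(\delta^{-1}\cdot\delta\cdot\mu\cdot\mu^{-2})=O(1/\mu).
\]
Along a deterministic sequence $\delta\to0$, these totals tend to $0$ a.s.\ for all bounded ranges.

Write $J_0=[t_1,t_2]$, and let $\bar L_{t_1}<u_1<u_2<\bar L_{t_2}$. Start from the last point of $\delta\mathbb Z_+$ before $u_1$, and move to the right until $u_2$ is passed. At a good point $u$, choose $j$ as in \eqref{eq:good}, use the interval $[\tau_u,\tau_{u+\delta_j}]$, and move to $u+\delta_j$. This interval has $\varphi$-value at most $\delta_j/y^2$. At a bad point, use the cover just described and move to $u+\delta$. Letting $\delta\to0$ and then $y\to1$, we obtain
\[
 \cH^\varphi(\cR\cap[\tau_{u_1},\tau_{u_2}])\leq u_2-u_1.
\]
Finally, $\cR\cap J_0$ is Lebesgue-null and distinct excursions have distinct local times. Each level set of $\bar L$ therefore contains at most two points of $\cR\cap J_0$. We let $u_1\to\bar L_{t_1}$ and $u_2\to\bar L_{t_2}$ to complete the proof of \eqref{eq:goal}.
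\end{proof}

\appendix

\section{Derivatives of the function $h$}\label{app}

This appendix contains the proof of Lemma \ref{lem:h}. The function $\alpha_i(r,x)$ solves the heat equation with Lipschitz initial data. With $\nabla$ and $\partial_j$ acting on its second argument, we thus have
\[
 |\alpha_i(r,x)-\alpha_i(x)|\leq C\sqrt r,\qquad\|\nabla\alpha_i(r,x)\|\leq C,\qquad\|\nabla^2\alpha_i(r,x)\|+|\partial_r\alpha_i(r,x)|\leq\frac C{\sqrt r}.
\]
Write $\log h=\sum_{i\in S}f_i$, where $f_i(x)=-\int_{x_i}^1\alpha_i(r,x)\,r^{-1}\dif r$. Then
\[
 \partial_jf_i=\delta_{ij}\frac{\alpha_i(x_i,x)}{x_i}-\int_{x_i}^1\partial_j\alpha_i(r,x)\frac{\dif r}r,\qquad
 \frac{\alpha_i(x_i,x)}{x_i}=\beta_i(x)+O(x_i^{-1/2}).
\]
Since $|\Sigma_{ij}|\leq x_i$, this gives \eqref{eq:sigmagamma}. It also gives $|\gamma_j|\leq C(1_{\{j\in S\}}x_j^{-1/2}+\Lambda)$. From $(\Sigma\gamma)_j=x_j(\gamma_j-x\cdot\gamma)$, we deduce that $|(\Sigma\gamma)_j|\leq C\sqrt{x_j}\Lambda$ and $\gamma\cdot\Sigma\gamma\leq\sum_jx_j\gamma_j^2\leq C\Lambda^2\leq CV$.

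Differentiating again,
\[
 \partial_j\partial_kf_i=\delta_{ij}\delta_{ik}\Big(-\frac{\alpha_i(x)}{x_i^2}+O(x_i^{-3/2})\Big)+(\delta_{ij}+\delta_{ik})\,O(x_i^{-1})+O(x_i^{-1/2}).
\]
Using $|\Sigma_{ij}|\leq x_i$ once more, together with $\alpha_i(\theta_i-1)=-\alpha_i^2$, we find
\[
 \GG\log h=-\sum_{i\in S}\frac{\alpha_i^2}{2x_i}+O(V).
\]
On the other hand, $\Sigma\beta$ is bounded and $\beta\cdot\Sigma\beta=\sum_{i\in S}\alpha_i^2/x_i-|\alpha|^2$. Therefore
\[
 q=\GG\log h+\tfrac12\beta\cdot\Sigma\beta+\gamma\cdot\Sigma\beta+\tfrac12\gamma\cdot\Sigma\gamma=O(V).
\]
If $\theta$ is constant, then $f_i=\alpha_i\log x_i$ and $\gamma=0$. The identity $2\GG\log x_i=(\theta_i-1)/x_i-(|\theta|-1)$ then gives $q=-\kappa$. \qed

\end{document}
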